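\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\MinResLoc}{MinResLoc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\fM{{\mathfrak M}}
\def\bP{{\bf P}}
\def\bX{{\bf X}}
\def\tk{{\widetilde k}}
\def\tF{{\widetilde F}}
\def\tPsi{{\widetilde\Psi}}
\def\hu{{\widehat u}}

\begin{document}
\title[The Crucial Measure in Higher Dimensions]
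{The Crucial Measure and the Minimal Resultant Locus in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an endomorphism of $\PP^N$ of degree $d\ge 2$ over an algebraically
closed nonarchimedean field. We extend Rumely's weight formula and barycenter theorem
from $N=1$ to all $N$. We attach canonical non-negative weights, with finite support
and sum $(d-1)^N$, to the points of Berkovich projective space, and similar weights to
the space of $s$-tuples of vectors. The Minimal Resultant Locus of $\varphi$ is the
barycenter of the resulting measure whenever $2s\ge N$. In particular it is the
barycenter of a measure on $\PP^N$ itself when $N\le 2$. For each $N\ge 3$ we give a map
whose Minimal Resultant Locus is not the barycenter of any measure on $\PP^N$.
\end{abstract}

\maketitle

Throughout, $K$ is an algebraically closed field of any characteristic, complete under a
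nontrivial nonarchimedean absolute value. Its valuation ring, maximal ideal and residue
field are $\cO$, $\fM$ and $\tk$, and $\ord(\cdot)=-\log|\cdot|$.

Let $\varphi:\PP^N\to\PP^N$ be a morphism of degree $d\ge2$ over $K$, induced by a
homogeneous polynomial self-map $F$ of $V=K^{N+1}$. For $\gamma\in\GL(V)$, the order of
the resultant of a normalized lift of $\gamma^{-1}\circ\varphi\circ\gamma$ depends only
on the homothety class of the lattice $\gamma\cO^{N+1}$. One obtains a function
$\ordRes_\varphi$ on the set $\cB$ of such classes. Its set of minimizers is the
{\em Minimal Resultant Locus}, $\MinResLoc(\varphi)$. We view $\cB$ as the orbit of the
Gauss point $\zeta_G$ in the Berkovich space $\bP^N_K$. For $N=1$ it is the set of
type~II points.

For $N=1$, Rumely \cite{Ru} defined weights on $\bP^1_K$, proved that their sum is $d-1$,
and showed that $\MinResLoc(\varphi)$ is the barycenter of the associated
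{\em crucial measure}. He also identified $\MinResLoc(\varphi)$ with the locus of
semistable reduction, one inclusion being due to Szpiro, Tepper and Williams \cite{STW}.
Gotou and Okuyama \cite{GO} have recently extended this last result to every $N$.
The weights have been studied further by Jacobs \cite{Ja} and Okuyama \cite{Ok},
who proved equidistribution theorems for them, and by Faber and Patra \cite{FP}, who
derived the weight formula from the structure of the fixed locus. These works depend on
$\bP^1_K$ being a tree, and we know of no earlier weight formula or barycenter theorem
for $N\ge2$.

\smallskip
In this paper we prove both in every dimension. Our starting point is a formula for the
potential of the crucial measure in which neither trees nor fixed points appear.
For $s\ge1$ and a nonzero $x=(x_1,\dots,x_s)\in V^s$, put
\begin{equation}\label{CrucialPotential}
u_{F,s}(x)\ =\ \inf\big\{\max_j\log\|x_j\|_\Lambda\ :\
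\Lambda\subset V\text{ a lattice with }F(\Lambda)\subseteq\Lambda\big\},
\end{equation}
where $\|\cdot\|_\Lambda$ is the norm with unit ball $\Lambda$. Let $\bX_s$ be the
Berkovich projective space of lines in $V^s$. It has dimension $D=s(N+1)-1$, and
$\bX_1=\bP^N_K$. We will see that $u_{F,s}$ defines a semipositive metric on the
hyperplane bundle of $\bX_s$. Its Monge--Amp\`ere measure $\nu_{\varphi,s}$ will be called
the {\em crucial measure of order $s$}. When $s=1$ we omit $s$ from the notation.

\medskip
\noindent{\bf Theorem A} (Weight Formula).
{\em For all $N,s\ge1$ one has
$\nu_{\varphi,s}=(d-1)^{-D}\sum_\zeta w_{\varphi,s}(\zeta)\,\delta_\zeta$, where the
weights $w_{\varphi,s}(\zeta)$ are non-negative rational numbers with a common denominator
depending only on $N,d,s$. In particular
\[
\sum_{\zeta\in\bP^N_K}w_\varphi(\zeta)\ =\ (d-1)^N .
\]
When $N=1$, the $w_\varphi(\zeta)$ are Rumely's weights.}
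\medskip

On the line, the barycenter of a measure is the set where its potential, suitably
normalized, is least. A Monge--Amp\`ere measure determines its potential up to a constant,
so this description makes sense in any dimension, and we take it as the definition
(Definition~\ref{BaryDef}).

\medskip
\noindent{\bf Theorem B} (Barycenter Characterization of $\MinResLoc(\varphi)$).
{\em If $2s\ge N$, then $\MinResLoc(\varphi)$ is the barycenter of $\nu_{\varphi,s}$.
In particular, if $N\le2$ it is the barycenter of the measure $\nu_\varphi$ on $\bP^N_K$.}
\medskip

The case $N=s=1$ is Rumely's barycenter theorem. One would like to take $s=1$ for all $N$.
This cannot be done, even with a different measure, and no fixed $s$ suffices in Theorem~B.

\medskip
\noindent{\bf Theorem C} (Necessity of Tuples).
{\em Over every such field $K$, the following hold.

$(A)$ For each $N\ge3$ and each odd $d\ge3$, there is a $\varphi$ for which
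$\MinResLoc(\varphi)$ is not the barycenter of any measure on $\bP^N_K$.

$(B)$ For each $s\ge1$ and each $N\ge(s+1)^6$, there is a $\varphi$ for which
$\MinResLoc(\varphi)$ is not the barycenter of $\nu_{\varphi,s}$.}
\medskip

Thus the range of $s$ in Theorem B is exact for $N\le4$. For larger $N$ the least $s$ which
works for all $\varphi$ lies between $N^{1/6}-1$ and $\lceil N/2\rceil$; we have not
determined it.

The weights keep their dynamical meaning. Repelling fixed points in $\cB$ have positive
weight, and a point where $\varphi$ reduces to an endomorphism of degree $e\ge2$ has weight
at least $(e-1)^N$ (Theorem~\ref{RepellingThm}). The crucial measures of the iterates
converge to the canonical measure (Theorem~\ref{EquiThm}). Integrality of the weights,
however, already fails for $N=2$ (Example~D).

\smallskip
The paper is organized as follows. In \S\ref{BasicSection} we fix notation and define
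barycenters. In \S\ref{MinSection} we express the infimum in \eqref{CrucialPotential}
through invariants of pointed maps, which leads to the Weight Formula in
\S\ref{WeightSection}. The main ingredient of Theorem~B is an analogue of Engel's theorem
for polynomial maps, proved in \S\ref{EngelSection}. In \S\ref{BarySection} we deduce
Theorem~B and identify our weights with Rumely's. Fixed points and iterates are treated in
\S\ref{DynSection}. The examples in \S\ref{ExamplesSection} prove Theorem~C.

\section{\bf Notation and Background.}\label{BasicSection}

Write $\|\cdot\|$ for the maximum of the absolute values of the coordinates of a vector
or tuple, or of the coefficients of a polynomial map. Put $\Lambda_0=\cO^{N+1}$. For a
lattice $\Lambda=\gamma\Lambda_0$ and $x\in V^s$, set
\[
\vol(\Lambda)=|\det\gamma|,\qquad \|x\|_\Lambda=\|\gamma^{-1}x\|,\qquad
\|F\|_\Lambda=\|\gamma^{-1}\circ F\circ\gamma\| .
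\]
The {\em reductions} of $F$ and $x$ at $\Lambda$ are obtained by scaling
$\gamma^{-1}\circ F\circ\gamma$ and $\gamma^{-1}x$ to have norm $1$ and reducing modulo
$\fM$. Common factors are not cancelled.

A lattice or subspace is {\em invariant} if $F$ maps it into itself. Since $\tk$ is
infinite, $\Lambda$ is invariant if and only if $\|F\|_\Lambda\le1$. For $c\in K^\times$,
\begin{equation}\label{Scaling}
\|F\|_{c\Lambda}=|c|^{d-1}\|F\|_\Lambda,\qquad \|x\|_{c\Lambda}=|c|^{-1}\|x\|_\Lambda .
\end{equation}
Each $P\in\cB$ has a unique representative $\Lambda_P$ of volume $1$, and we write
$\|\cdot\|_P$ for the associated norms. The resultant is $\SL(V)$-invariant and homogeneous
of degree $(N+1)d^N$, so
\begin{equation}\label{ordResFormula}
\ordRes_\varphi(P)\ =\ \ord(\Res F)+(N+1)d^N\log\|F\|_P .
\end{equation}
By \eqref{Scaling}, {\em $\MinResLoc(\varphi)$ consists of the classes of the invariant
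lattices of largest volume.} For $P,Q\in\cB$ put
\[
\tau(P,Q)\ =\ \max_{x\in\Lambda_P}\log\|x\|_Q .
\]
Comparing volumes shows that $\tau(P,Q)\ge0$, with equality only if $P=Q$. When $N=1$,
$2\tau$ is the path distance $\rho$.

\smallskip
An {\em algebraic potential} on $V^s\setminus\{0\}$ is a function
$u=\frac1\ell\log\max_i|H_i|$, where $H_0,\dots,H_M$ are forms of degree $\ell\ge1$ with no
common nontrivial zero. A {\em potential} is a uniform limit of these. A potential $u$
defines a continuous semipositive metric on the hyperplane bundle, hence a probability
measure $\MA(u)$ on $\bX_s$. This measure is unchanged when a constant is added to $u$,
and uniform convergence of potentials implies weak convergence of measures
(Chambert-Loir \cite{CL}; Gubler \cite{Gu}, \S3). By the Calabi theorem of Yuan and Zhang
\cite{YZ}, $\MA(u)=\MA(u')$ only if $u-u'$ is constant.

For algebraic $u$ the measure is explicit. Put $\Psi=(H_0:\dots:H_M)$. Given
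$\zeta\in\bX_s$, let $\kappa(\zeta)$ be the residue field of the valued field
${\mathcal H}(\zeta)$. The point $\Psi(\zeta)$ reduces to a point of $\PP^M(\kappa(\zeta))$;
let $Z\subseteq\PP^M_{\tk}$ be its Zariski closure. Put
$\deg_\Psi(\zeta)=[\kappa(\zeta):\tk(Z)]\cdot\deg Z$ if $\dim Z=D$, and
$\deg_\Psi(\zeta)=0$ otherwise. Then
\begin{equation}\label{MAFormula}
\MA(u)\ =\ \ell^{-D}\sum_{\zeta\in\bX_s}\deg_\Psi(\zeta)\,\delta_\zeta .
\end{equation}
Indeed, choose a formal model with reduced special fiber on which $\Psi$ extends. Each
component $Y$ of the special fiber determines a point $\zeta_Y$ with
$\kappa(\zeta_Y)=\tk(Y)$. By definition $\ell^D\MA(u)$ is supported on these points and
gives $\zeta_Y$ the degree of $\Psi^*O(1)$ on $Y$, which is $\deg_\Psi(\zeta_Y)$. Any other
$\zeta$ specializes to a non-generic point, so has $\dim Z<D$.

\begin{definition}[Barycenter]\label{BaryDef}
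For a potential $u$ and $P\in\cB$, put
\[
\hu(P)\ =\ \sup\{u(x): 0\ne x\in\Lambda_P^s\}.
\]
The {\em barycenter} of the measure $\nu=\MA(u)$ is the set of $P\in\cB$ at which $\hu$ is
least. By the Calabi theorem it depends only on $\nu$. Barycenters are defined only for
measures of this form.
\end{definition}

Suppose $N=s=1$, and $\nu=\sum m_j\delta_{Q_j}$ is a probability measure supported on
finitely many type~II points. Then $u=\sum m_j\log\|\cdot\|_{Q_j}$ is a potential for $\nu$.
A vector of $\Lambda_P$ with general reduction maximizes all terms at once, so
\begin{equation}\label{LinePotential}
\hu(P)\ =\ \tfrac12\sum m_j\,\rho(P,Q_j).
\end{equation}
This convex function is least exactly where no direction carries more than half of the
mass. So Definition~\ref{BaryDef} gives the type~II points of the barycenter used in
\cite{Ru}, which is due to Benedetto and Rivera-Letelier; the full barycenter is their
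closure. In higher dimensions Definition~\ref{BaryDef} is analogous to the medians defined
by optimal transport \cite{CGHH}. One could instead minimize an average of
$\log\|\cdot\|_P$, but Example~C shows that $\MinResLoc(\varphi)$ has no such description
once $N\ge2$.

\section{\bf The Minimum Lemma.}\label{MinSection}

In this section we record a form of nonarchimedean Kempf--Ness theory. Results of this
kind are due to Burnol \cite{Bu} and Maculan \cite{Ma}; see also \cite{GO}. We include a
proof because we need a minimum to be attained over a field which is neither discretely
valued nor spherically complete.

Let $G=\GL_{N+1}$ or $\SL_{N+1}$ act linearly, over $\ZZ$, on an affine space $E$, and put
$R=\ZZ[E]^G$. We use two facts, for which see Franjou and van der Kallen \cite{FK}.
First, $R$ is finitely generated. Second, if $A\to B$ is a surjection of commutative
$G$-algebras, then each element of $B^G$ has a power in the image of $A^G$. Writing a ring
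$A_0$ as a quotient of a polynomial ring over $\ZZ$, we deduce:
\begin{itemize}
\item[$(*)$] If $B$ is a $G$-equivariant quotient of $A_0[E]$, each element of $B^G$ has a
power in the image of $A_0\otimes R$.
\end{itemize}
Choose homogeneous generators of $R$ of positive degree, and let $C_0,\dots,C_M$ be powers
of them having a common degree $\ell$. A point $v$ of $E$ over an algebraically closed
field is {\em null} if $\lim_{t\to0}h(t)v=0$ for some one-parameter subgroup $h$ of $G$.

\begin{lemma}[Minimum Lemma]\label{MinLemma}
Let $L$ be an algebraically closed field, and let $v\in E(L)$.

$(A)$ The point $v$ is null if and only if all $C_i(v)$ vanish. Each fiber of
$(C_0,\dots,C_M)$ on $E(L)$ contains only finitely many closed orbits.

$(B)$ Suppose $L$ has a nontrivial nonarchimedean absolute value, and $v$ is not null. Then
\[
\max_i|C_i(v)|^{1/\ell}\ =\ \min_{\gamma\in G(L)}\|\gamma v\| .
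\]
\end{lemma}

\begin{proof}
By $(*)$, the $C_i$ define a finite morphism on $\Spec L[E]^G$, whose closed points
correspond to the closed orbits. Its fiber over $0$ is a finite cone, hence one point.
Together with the Hilbert--Mumford criterion this gives (A).

In (B), we may scale $v$ so that the left side is $1$. Every element of $R$ then takes a
value in the valuation ring $\cO_L$ at $v$. Since the $C_i$ have integer coefficients,
$\|\gamma v\|\ge1$ for all $\gamma$. We must find $\gamma$ with $\gamma v\in E(\cO_L)$.

Let $B\subset L[G]$ be the ring of functions $\gamma\mapsto f(\gamma v)$ with
$f\in\cO_L[E]$, and let $\fM_L$ be the maximal ideal of $\cO_L$. If $\fM_LB=B$, then $B$
contains the constant $\pi^{-1}$ for some nonzero $\pi\in\fM_L$. By $(*)$, a power of
$\pi^{-1}$ is the value at $v$ of an element of $\cO_L\otimes R$, which is impossible.
Hence $\fM_LB\ne B$, and some valuation ring of $L(G)$ contains $B$ and dominates $\cO_L$.
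Over this valued extension of $L$, the generic point $\gamma$ of $G$ makes $\gamma v$
integral. By Robinson's theorem \cite{Rob}, an algebraically closed, nontrivially valued
field is existentially closed in each valued extension. So there is such a $\gamma$ in
$G(L)$.
\end{proof}

Let $W$ be the space of homogeneous polynomial self-maps of degree $d$ of affine
$(N+1)$-space. Taking $G=\SL_{N+1}$ and $E=W$, we see that $\MinResLoc(\varphi)$ is
nonempty, and recover the result of \cite{STW} and \cite{GO} that it consists of the points
where the reduction of $F$ is semistable.

From now on we take $G=\GL_{N+1}$, acting on pairs consisting of a map $F\in W$ and an
$s$-tuple $x$ of vectors by $\gamma(F,x)=(\gamma\circ F\circ\gamma^{-1},\gamma x)$.
The action of the scalars shows that the $C_i$ have bidegree $(m,m(d-1))$, where $m=\ell/d$
depends only on $N,d,s$. Put
\[
S(F,x)\ =\ \max_i|C_i(F,x)|^{1/m}.
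\]

\begin{corollary}\label{MinCor}
Let $(F,x)$ be a pair which is not null, over a field as in Lemma~$\ref{MinLemma}(B)$. Then
\begin{equation}\label{SFormula}
S(F,x)\ =\ \min_\Lambda\ \|F\|_\Lambda\,\|x\|_\Lambda^{d-1}.
\end{equation}
A lattice $\Lambda$ attains the minimum if and only if the reduction of $(F,x)$ at
$\Lambda$ is not null.
\end{corollary}

\begin{proof}
By invariance and bihomogeneity,
\[
S(F,x)\ \le\ \|F\|_\Lambda\|x\|_\Lambda^{d-1}\ \le\ \max(\|F\|_\Lambda,\|x\|_\Lambda)^d .
\]
By Lemma~\ref{MinLemma}(B), the outer terms agree for some $\Lambda$. The first inequality
is an equality precisely when some $C_i$ is nonzero on the reduction. Now apply
Lemma~\ref{MinLemma}(A) over the residue field.
\end{proof}

Concretely, $(F,x)$ is null if and only if there are linear coordinates $z_i$ and integer
weights $a_i$ with the following two properties. Here $V_b$ is the span of the basis
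vectors of weight at least $b$, and $F_i$ is the $i$-th component of $F$.
\begin{equation}\label{NullCondition}
\begin{gathered}
\text{The entries of $x$ lie in $V_1$, and}\\
\text{each monomial $z^\alpha$ of $F_i$ satisfies $\langle a,\alpha\rangle<a_i$.}
\end{gathered}
\end{equation}
In that case, on $V_1$ the component $F_i$ involves only variables of weight less than
$a_i$, and $\partial F_i/\partial z_j$ vanishes unless $a_j<a_i$. Hence for $y\in V_1$,
writing $F'(y)$ for the derivative,
\begin{align}
F(y+z)-F(y)&\in V_{b+1}&&(z\in V_b,\ b\ge1),\label{Null1}\\
F'(y)V_b&\subseteq V_{b+1}&&(b\in\ZZ).\label{Null2}
\end{align}
In particular $V_1$ is invariant, and some iterate of $F$ vanishes on it.

\section{\bf The Weight Formula.}\label{WeightSection}

We return to a lift $F$ of the morphism $\varphi$. No iterate of $F$ has a nontrivial zero,
so $(F,x)$ is not null for any nonzero $x\in V^s$. By Lemma~\ref{MinLemma}(A),
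\[
\Psi(x)\ =\ \big(C_0(F,x):\dots:C_M(F,x)\big)
\]
is a morphism, given by forms of degree $m(d-1)$.

\begin{definition}[Weights]
For $\zeta\in\bX_s$, put $w_{\varphi,s}(\zeta)=m^{-D}\deg_\Psi(\zeta)$. The points of
positive weight form the {\em crucial set}.
\end{definition}

Thus $\zeta$ is crucial when the moduli of the pointed map $(F,\zeta)$ still depend on $D$
parameters after reduction.

\begin{theorem}[Weight Formula]\label{WeightThm}
The function $u_{F,s}$ is the algebraic potential $\frac1{d-1}\log S(F,\cdot)$, and
\[
\nu_{\varphi,s}=\frac1{(d-1)^D}\sum_{\zeta\in\bX_s}w_{\varphi,s}(\zeta)\,\delta_\zeta,
\qquad
\sum_{\zeta\in\bX_s}w_{\varphi,s}(\zeta)=(d-1)^D .
\]
The weights lie in $m^{-D}\ZZ_{\ge0}$, so only finitely many are nonzero. They do not
depend on the choice of $F$ or of the $C_i$, and they are equivariant under conjugation.
\end{theorem}

\begin{proof}
By \eqref{Scaling}, the product in \eqref{SFormula} depends only on the class of $\Lambda$,
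and the largest invariant lattice in a class has $\|F\|_\Lambda=1$. So \eqref{SFormula}
says that $(d-1)u_{F,s}=\log S(F,\cdot)$. The expression for $\nu_{\varphi,s}$ is
\eqref{MAFormula} for forms of degree $m(d-1)$, and taking total masses gives the sum of
the weights. Finally, \eqref{CrucialPotential} does not involve the $C_i$, scaling $F$ adds
a constant to $u_{F,s}$, and $u_{\gamma^{-1}F\gamma,s}=u_{F,s}\circ\gamma$.
\end{proof}

\section{\bf The Engel Theorem.}\label{EngelSection}

In this section $V$ is a finite-dimensional vector space over an algebraically closed field
$\Omega$, and $F:V\to V$ is any homogeneous polynomial map of degree $d\ge2$. Call a subset
of $V$ {\em null} if it lies in $V_1$ for some coordinates and weights as in
\eqref{NullCondition}. The smallest invariant subspace containing a null set is null. By
Lemma~\ref{MinLemma}(A), being null is a Zariski closed condition on tuples, and hence on
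subspaces of a given dimension.

\begin{theorem}[Engel Theorem]\label{EngelThm}
Let $s\ge1$, suppose $\dim V\le2s+1$, and let $U\subseteq V$ be a subspace. If every
$s$-tuple in $U$ is null, then $U$ is null.
\end{theorem}

We will need three lemmas. The first is the usual Frattini argument for nilpotent algebras.

\begin{lemma}\label{Frattini}
Let $T'\subset T$ be invariant subspaces with $\dim T/T'=1$. If $T$ is null, then
$F(T)\subseteq T'$.
\end{lemma}

\begin{proof}
Let $b\ge1$ be largest with $T\cap V_b\not\subseteq T'$. Each element of $T$ has the form
$y+z$ with $y\in T'$ and $z\in T\cap V_b$. By \eqref{Null1},
$F(y+z)\in F(y)+(T\cap V_{b+1})\subseteq T'$.
\end{proof}

\begin{lemma}\label{NullCriterion}
An invariant subspace $T$ is null provided that

$(A)$ there is a chain $0=Z_0\subseteq\dots\subseteq Z_l=T$ of subspaces with
$F(y+z)-F(y)\in Z_{j-1}$ for all $y\in T$ and $z\in Z_j$, and

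$(B)$ the operators induced on $V/T$ by the $F'(y)$, $y\in T$, are strictly triangular in a
common basis.
\end{lemma}

\begin{proof}
Put $n=\dim V$ and $r=\dim T$. By (A), $T$ has a basis $e_1,\dots,e_r$ in which the $i$-th
component of $F|_T$ depends only on $z_1,\dots,z_{i-1}$. By (B), it extends to a basis of
$V$ such that $F'(y)e_j\in T+\langle e_{j+1},\dots,e_n\rangle$ for $y\in T$ and $j>r$.
For a large integer $c$, put $a_i=(d+1)^i$ if $i\le r$, and $a_i=(d+1)^i-c$ if $i>r$.
Then $T\subseteq V_1$.

Let $z^\alpha$ be a monomial of $F_i$, of degree $k$ in $z_{r+1},\dots,z_n$. Put $k_0=0$ if
$i\le r$ and $k_0=1$ if $i>r$. Since $T$ is invariant, $k\ge k_0$. If $k=k_0$, then by the
choice of basis $z^\alpha$ involves only variables of index less than $i$, so
$\langle a,\alpha\rangle\le d(d+1)^{i-1}-k_0c<a_i$. If $k>k_0$, then
$\langle a,\alpha\rangle\le d(d+1)^n-(k_0+1)c<a_i$.
\end{proof}

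\begin{lemma}\label{HellyLemma}
Suppose $\dim V\le2s+1$. Let $J\subseteq T$ be subspaces with $F(T)\subseteq J$, such that
$J+\langle y_1,\dots,y_s\rangle$ is null for all $y_1,\dots,y_s\in T$. Then $T$ is null.
\end{lemma}

\begin{proof}
This is clear if $\dim T/J\le s$. Otherwise $\dim J\le s$ and $\dim V/T\le s$, and we check
the conditions of Lemma~\ref{NullCriterion}.

For any $y_1,\dots,y_s\in T$, the operators $F'(y_j)$ generate a nilpotent algebra, by
\eqref{Null2}. As $\dim V/T\le s$, the product $F'(y_1)\cdots F'(y_s)$ is zero on $V/T$.
Thus all products of length $s$ vanish there, which gives (B).

For (A) it is enough to build the chain up to $J$, since $F(T)\subseteq J$. Suppose it has
been built up to $Z\subsetneq J$. For $y\in T$ put
\[
Z(y)=\{z\in J: F(y'+cz)-F(y')\in Z\text{ for all }y'\in y+J,\ c\in\Omega\}.
\]
This is a subspace of $J$ containing $Z$. We may take $Z^+=\bigcap_{y\in T}Z(y)$ as the
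next term, provided that $Z^+\ne Z$. Since $\dim J\le s$, there are $y_1,\dots,y_s$ with
$Z^+=Z(y_1)\cap\dots\cap Z(y_s)$. Choose weights showing that
$J+\langle y_1,\dots,y_s\rangle$ is null, and let $b\ge1$ be largest with
$J\cap V_b\not\subseteq Z$. For $z\in J\cap V_b$ and $y'\in y_j+J$, \eqref{Null1} gives
\[
F(y'+cz)-F(y')\ \in\ J\cap V_{b+1}\ \subseteq\ Z .
\]
So $J\cap V_b\subseteq Z^+$, and $Z^+\ne Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EngelThm}]
Suppose $U$ is not null. For $x\in U^j$, let $A(x)$ be the smallest invariant subspace
containing the entries of $x$. If $j\le s$ it is null, so it does not contain $U$.

Consider the smallest vector space of polynomial maps $U^j\to V$ which contains the $j$
projections and is closed under composition with $F$. Its values at $x$ make up $A(x)$.
Hence $\dim A(x)$ takes its maximum value $n_j$ on a dense open set $\cU_j\subseteq U^j$,
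and on $\cU_j$ the map $x\mapsto A(x)$ is a morphism to a Grassmannian. Note that $n_0=0$.

\smallskip
First suppose $n_{j+1}\le n_j+1$ for some $0\le j<s$. Take $x\in\cU_j$. For each
$y\in U\setminus A(x)$ we then have $A(x,y)=A(x)+\Omega y$, and by Lemma~\ref{Frattini},
$F$ maps this space into $A(x)$. Thus $T=A(x)+U$ satisfies $F(T)\subseteq A(x)$. In
particular $T$ is the smallest invariant subspace containing $U$, so it is independent of
$x$. Let $J$ be the span of $F(T)$. Then $J\subseteq A(x)$ for all $x\in\cU_j$. Also
$J+U=T$, since $J+U$ is invariant.

For $y\in\cU_j\times U^{s-j}$, the space $J+\langle y_1,\dots,y_s\rangle$ lies in $A(y)$,
so it is null. By closedness the same holds for all $y\in U^s$, and hence for all
$y\in T^s$. By Lemma~\ref{HellyLemma}, $T$ is null, a contradiction.

\smallskip
In the remaining case $n_s\ge2s$, so $A(x)$ is a hyperplane for each $x\in\cU_s$. Let $Y$
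be the closure of this family of hyperplanes in the dual projective space. By closedness,
every member of $Y$ is invariant and null. The fiber of $\cU_s\to Y$ through $x$ lies in
$(A(x)\cap U)^s$, which has codimension $s$ in $U^s$. Therefore $\dim Y\ge s$, and so any
$s$ vectors of $V$ lie in a common member of $Y$.

Let $J$ be the intersection of the members of $Y$. By what we have just seen,
$J+\langle y_1,\dots,y_s\rangle$ is null for all $y\in V^s$. For distinct $H,H'\in Y$,
Lemma~\ref{Frattini} gives $F(H)\subseteq H\cap H'$. Hence $F(H)\subseteq J$ for each
$H\in Y$, and as these hyperplanes cover $V$, we get $F(V)\subseteq J$. By
Lemma~\ref{HellyLemma}, $V$ is null. This is again a contradiction.
\end{proof}

\section{\bf Characterization of the Minimal Resultant Locus.}\label{BarySection}

We can now prove Theorem B in a more precise form: the function $\hu$ attached to the
crucial measure is a Lipschitz regularization of $\ordRes_\varphi$, up to an affine change
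of scale.

\begin{theorem}[Barycenter Characterization of $\MinResLoc(\varphi)$]\label{BaryThm}
Suppose $2s\ge N$, and put $u=u_{F,s}$. Then for each $P\in\cB$,
\begin{equation}\label{Regularization}
\hu(P)\ =\ \min_{Q\in\cB}\Big(\frac{\log\|F\|_Q}{d-1}+\tau(P,Q)\Big).
\end{equation}
Consequently $\MinResLoc(\varphi)$ is the barycenter of $\nu_{\varphi,s}$.
\end{theorem}

\begin{proof}
Let $b$ be a basis of $\Lambda_P$, viewed as an $(N+1)$-tuple, so that
$\tau(P,Q)=\log\|b\|_Q$. By Corollary~\ref{MinCor} for $(N+1)$-tuples, the minimum in
\eqref{Regularization} is attained at some $Q$. Let $\Lambda$ be the representative of $Q$
with $\|b\|_\Lambda=1$. Then $\Lambda_P\subseteq\Lambda$, and the minimum equals
$(d-1)^{-1}\log\|F\|_\Lambda$. By \eqref{SFormula}, $\hu(P)$ is at most this number.

Let $\tF$ be the reduction of $F$ at $\Lambda$, and let $U$ be the image of $\Lambda_P$ in
$\Lambda/\fM\Lambda$. It is spanned by the reduction of $b$, so by Corollary~\ref{MinCor}
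it is not null for $\tF$. Since $N+1\le2s+1$, Theorem~\ref{EngelThm} provides an $s$-tuple
in $U$ which is not null. Lift it to $x\in\Lambda_P^s$. Then $\|x\|_\Lambda=1$, and
Corollary~\ref{MinCor} for $s$-tuples gives $u(x)=(d-1)^{-1}\log\|F\|_\Lambda$. This proves
\eqref{Regularization}.

Let $\mu$ be the least value of $(d-1)^{-1}\log\|F\|_Q$. Since $\tau(P,Q)\ge0$, with
equality exactly when $P=Q$, formula \eqref{Regularization} shows that $\hu(P)\ge\mu$, with
equality exactly when $(d-1)^{-1}\log\|F\|_P=\mu$. By \eqref{ordResFormula}, this means
$P\in\MinResLoc(\varphi)$.
\end{proof}

The next result completes the proof of Theorem A.

\begin{proposition}\label{CompareProp}
If $N=1$, then $w_\varphi$ is the weight function of \cite{Ru}.
\end{proposition}

\begin{proof}
Write $w'$ for Rumely's weights. They have sum $d-1$, and are supported on type~II points
of the tree $\Gamma$ spanned by the classical and the repelling fixed points. The function
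$f(P)=\log\|F\|_P$ differs from $\ordRes_\varphi(P)/2d$ by a constant, and extends piecewise
affinely along paths. We use two of Rumely's slope computations at a type~II point. In a
direction tangent to $\Gamma$ which contains total weight $k$, the slope of $f$ is
$(d-1)/2-k$ (\cite{Ru}, proof of Theorem~7.1). In a direction containing no point of
$\Gamma$, it is at least $(d-1)/2$ (\cite{Ru}, Theorem~4.6 and Propositions~5.2--5.4).

The function $g(P)=\frac12\sum_Qw'(Q)\rho(P,Q)$ has slope $(d-1)/2-k$ in every direction
containing weight $k$. So for some constant $c$ we have $f=g+c$ on $\Gamma\cap\cB$, and
$f\ge g+c$ on $\cB$. It follows that for $P,Q\in\cB$,
\[
f(Q)+\tfrac{d-1}2\rho(P,Q)\ \ge\ g(Q)+c+\tfrac{d-1}2\rho(P,Q)\ \ge\ g(P)+c .
\]
Both are equalities when $Q$ is the point of $\Gamma$ nearest $P$, which is of type~II.
By \eqref{Regularization}, $(d-1)\hu_F=g+c$.

A potential $u$ is determined by $\hu$, since $u(x)$ is the limit, as $\varepsilon\to0$, of
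the supremum of $u$ on $\cO x+\varepsilon\Lambda_0$. Comparing with \eqref{LinePotential},
we see that $u_F$ is a potential for $(d-1)^{-1}\sum w'(Q)\delta_Q$.
\end{proof}

\section{\bf Repelling Fixed Points and Iterates.}\label{DynSection}

In this section $s=1$. Let $P\in\cB$, let $\tF$ be the reduction of $F$ at $P$, and let
$\psi$ be the rational self-map of $\PP^N_{\tk}$ it defines. Then $\varphi$ fixes $P$
exactly when $\psi$ is dominant. In that case we call $P$ {\em repelling} if the dynamical
degrees of $\psi$ satisfy $\lambda_N(\psi)>\lambda_{N-1}(\psi)$. Here
$\lambda_N(\psi)=[L:\psi^*L]$, where $L=\tk(\PP^N)$. For $N=1$ this is the usual condition
$\deg\psi\ge2$.

We will use the product formula of Dinh and Nguy\^en, proved in all characteristics by
Dang \cite{Da} and Truong \cite{Tr}. It says that if a dominant rational map $\pi$
semiconjugates $\psi$ to $\chi$, then
$\lambda_p(\psi)=\max_j\lambda_j(\chi)\lambda_{p-j}(\psi|\pi)$, where all the factors are
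at least $1$. For a repelling point it has two consequences.
\begin{itemize}
\item[(R1)] Every element of $L$ fixed by $\psi^*$ is constant.
\item[(R2)] There is no field $\tk\subseteq L_0\subset L$ of transcendence degree less than
$N$ with $\psi^*L_0\subseteq L_0$ and $L=L_0\cdot\psi^*L$.
\end{itemize}
Indeed, a nonconstant fixed function $\pi$ would give
$\lambda_N(\psi)=\lambda_{N-1}(\psi|\pi)\le\lambda_{N-1}(\psi)$, and a field $L_0$ as in
(R2) would give $\lambda_N(\psi)\le[L_0:\psi^*L_0]\le\lambda_{N-1}(\psi)$.

\begin{theorem}\label{RepellingThm}
Let $P\in\cB$.

$(A)$ If $P$ is a repelling fixed point, then $w_\varphi(P)>0$.

$(B)$ If $\psi$ extends to a morphism of degree $e\ge2$, then $w_\varphi(P)\ge(e-1)^N$.
\end{theorem}

\begin{proof}
We may assume $P=\zeta_G$ and $\|F\|=1$. In both cases no iterate of $\tF$ vanishes at a
generic vector, so the forms $C_i(\tF,\cdot)$ are not all zero. They define a rational map
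$\tPsi$, which is the reduction of $\Psi(\zeta_G)$. Let $Y$ be the normalization of its
graph, and let $H,H'$ be the pullbacks to $Y$ of the hyperplane classes of $\PP^N$ and
$\PP^M$. Then $m^Nw_\varphi(P)=(H')^N$.

\smallskip
We begin with (B). Write $\tF=A\cdot F_0$, where $A$ is a form of degree $d-e$ and $F_0$ has
no nontrivial zero. We have $H'\sim m(d-1)H-E$, where $E$ is the divisor cut out by the
$C_i(\tF,\cdot)$. Fix a prime divisor of $Y$, extend its valuation to an algebraic closure
of $L$, and choose homogeneous coordinates $x$ of the generic point with $\|x\|=1$. For
each lattice $\Lambda$ over this field, Gauss's lemma gives
\[
\|\tF\|_\Lambda\|x\|_\Lambda^{d-1}
=\big(\|A\|_\Lambda\|x\|_\Lambda^{d-e}\big)\big(\|F_0\|_\Lambda\|x\|_\Lambda^{e-1}\big),
\]
where $\|A\|_\Lambda=\max_\Lambda|A|$. The first factor is at least $|A(x)|$. The second is
at least $1$: otherwise $F_0^n(x)\to0$, whereas $\|F_0^n(x)\|=1$ because $\Res F_0$ is a
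unit. By Corollary~\ref{MinCor}, $S(\tF,x)\ge|A(x)|$. As the prime divisor was arbitrary,
$E$ is at most $m$ times the pullback of the divisor of $A$. So $H'-m(e-1)H$ is equivalent
to an effective divisor. Since $H$ and $H'$ are nef, $(H')^N\ge m^N(e-1)^N$.

\smallskip
For (A) we must show that $\tPsi$ is generically finite. We do this in three steps.

First, there is a dense open set $\cU$ of vectors whose forward orbits under $\tF$ span
$\tk^{N+1}$. Let $\eta\in\PP^N(L)$ be the generic point, and let $T$ be the linear span of
$\eta,\psi(\eta),\psi^2(\eta),\dots$ over $L$. Applying $\psi^*$ to $T$ gives the span of
$\psi(\eta),\psi^2(\eta),\dots$, which lies in $T$ and has the same dimension. So the ratios
of the Pl\"ucker coordinates of $T$ are fixed by $\psi^*$. By (R1), $T$ is defined over
$\tk$. Since it contains $\eta$, it is all of $\PP^N$.

Second, the $G$-orbit of $(\tF,x)$ is closed for $x\in\cU$. If not, some nontrivial
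one-parameter subgroup has a limit on $(\tF,x)$ (\cite{Ke}, Theorem~1.4). That is, there
are weights $a_i$, not all zero, with $x\in V_0$ and $\langle a,\alpha\rangle\le a_i$ for
each monomial $z^\alpha$ of $\tF_i$. The space $V_0$ is invariant and contains $x$, so all
$a_i\ge0$. The least weight is $0$, since otherwise a component of $\tF$ would vanish. Let
$L_0$ be generated by the ratios of the variables of weight $0$. The components of weight
$0$ involve only these variables, so $\psi^*L_0\subseteq L_0$. For $b>0$, the components of
weight $b$ form an affine function of the variables of weight $b$, with coefficients
depending on the variables of smaller weight. As $\tF$ is dominant, its linear part is
invertible. Solving for the variables in order of increasing weight gives
$L=L_0\cdot\psi^*L$, contrary to (R2).

Third, the stabilizer of $\tF$ in $G(\tk)$ is finite. Otherwise it contains a subgroup
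$\{h(t)\}$ isomorphic to ${\mathbb G}_m$ or ${\mathbb G}_a$. This subgroup acts
nontrivially on $\PP^N$, since only finitely many scalars commute with $\tF$. Its field of
invariants $L_0$ satisfies $\psi^*L_0\subseteq L_0$, and $L=L_0(y)$ with $y$ transcendental,
by Rosenlicht's cross-section theorem \cite{Ros}. Write $\psi^*y=r(y)$ for a rational
function $r$ over $L_0$. Then $r(y(h(t)\eta))=y(h(t)\psi(\eta))$. The right side is obtained
from $y(h(t)\eta)\in L(t)$ by applying $\psi^*$ to its coefficients, so these two functions
have the same positive degree in $t$. Hence $\deg r=1$ and $L=L_0(\psi^*y)$, contrary to
(R2).

By the last two steps and Lemma~\ref{MinLemma}(A), the map $x\mapsto(C_i(\tF,x))_i$ has
finite fibers on $\cU$. Thus $\tPsi$ is generically finite.
\end{proof}

The Weight Formula now yields the following extension of (\cite{Ru}, Corollary~6.3).

\begin{corollary}
The number of repelling fixed points of $\varphi$ in $\cB$ is bounded in terms of $N$ and
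$d$. If $\varphi$ reduces at distinct points $P_1,\dots,P_r\in\cB$ to morphisms of degrees
$e_1,\dots,e_r\ge2$, after cancelling common factors, then
\[
\sum_{j=1}^r(e_j-1)^N\ \le\ (d-1)^N .
\]
If $\varphi$ has good reduction at $P$, then $\nu_\varphi=\delta_P$.
\end{corollary}

We turn to the iterates. Normalize $F$ so that $\|F\|=1$, and let
$g_F=\lim d^{-n}\log\|F^n(\cdot)\|$ be the dynamical Green function. It is a potential, and
$\mu_\varphi=\MA(g_F)$ is the canonical measure. Fix $A\in|K^\times|$ with $A\ge1$ such that
$\log\|x\|\le g_F(x)+\log A$ for all $x\ne0$. For $N=1$, the convergence of measures below
is due to Jacobs \cite{Ja}; see also \cite{Ok}.

\begin{theorem}[Equidistribution]\label{EquiThm}
For each $n\ge1$,
\[
0\ \le\ u_{F^n}-g_F\ \le\ \frac{1+n(d-1)}{d^n-1}\,\log A .
\]
In particular $\nu_{\varphi^n}$ converges weakly to $\mu_\varphi$.
\end{theorem}

\begin{proof}
If $F^n(\Lambda)\subseteq\Lambda$, then $g_F\le0$ on $\Lambda$, so
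$g_F\le\log\|\cdot\|_\Lambda$. This gives the first inequality.

Suppose $g_F(y)\le0$. The forward orbit of each point of $\cO y$ stays in the ball
$\|x\|\le A$, on which $F$ has Lipschitz constant at most $A^{d-1}$. Choose $\varepsilon$
with $|\varepsilon|=A^{-n(d-1)}$, and put $\Lambda=\cO y+\varepsilon\Lambda_0$. For
$a\in\cO$ and $z\in\varepsilon\Lambda_0$, induction on $j\le n$ gives
\[
\|F^j(ay+z)-F^j(ay)\|\ \le\ A^{(j-n)(d-1)}\ \le\ A .
\]
So $\|F^n(x)\|\le A$ on $\Lambda$, whence $\|F^n\|_\Lambda\le A/|\varepsilon|$. By
\eqref{SFormula} for $F^n$, we get $(d^n-1)u_{F^n}(y)\le(1+n(d-1))\log A$. The difference
$u_{F^n}-g_F$ is unchanged by scaling $y$, and $|K^\times|$ is dense in the positive reals,
so the second inequality follows.
\end{proof}

\section{\bf Examples.}\label{ExamplesSection}

Examples A and B prove Theorem C. Example C concerns the definition of the barycenter, and
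Example D exhibits a weight which is not an integer. We first give two lemmas used in the
constructions. Write $\epsilon_i$ for the standard basis vectors of $\ZZ^{N+1}$.

\begin{lemma}\label{ProductLemma}
The invariant lattices of largest volume for the map $(x,y)\mapsto(F(x),y^d)$ on
$V\oplus K$ are the $\Lambda\oplus\cO$, where $\Lambda$ is an invariant lattice of largest
volume for $F$.
\end{lemma}

\begin{proof}
The projections of an invariant lattice to $V$ and $K$ are invariant lattices. So it is
contained in some $\Lambda\oplus\cO$ with $\Lambda$ invariant, and the latter lattice is
itself invariant.
\end{proof}

Fix $c\in K$ with $|c|>1$. Call a lattice {\em near} if it lies between $c^{-2d}\Lambda_0$
and $c^{2d}\Lambda_0$. Let $F_0$ be a homogeneous map of degree $d$ with integer
coefficients and nonzero reduction $\tF_0$. By a {\em perturbation} of $F_0$ we mean
$F=F_0+t(z_0^d,\dots,z_N^d)$, with $t\in\fM$ nonzero and sufficiently small. Then $F$
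defines a morphism, since $\Res F$ is a nonzero polynomial in $t$. A near lattice is
invariant for $F$ if and only if it is invariant for $F_0$.

\begin{lemma}\label{TorusLemma}
Suppose $\tF_0$ commutes with a diagonal torus which acts on the coordinates by distinct
characters. Suppose also that $(1,\dots,1)$ is a non-negative combination of vectors
$\alpha-\epsilon_i$, with $z^\alpha$ a monomial in the $i$-th component of $\tF_0$. Then
for a perturbation $F$ of $F_0$, the largest volume of an invariant lattice is $1$.
\end{lemma}

\begin{proof}
Since $\|F\|=1$, it suffices to show that $\tF_0$ is semistable for $\SL_{N+1}$. If it is
not, Kempf's theorem \cite{Ke} gives a destabilizing one-parameter subgroup whose flag is
preserved by the stabilizer of the line through $\tF_0$. The flag is then preserved by the
torus, so it consists of coordinate subspaces, and the subgroup may be taken diagonal. Its
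weights satisfy $\sum a_i=0$ and $\langle a,\alpha-\epsilon_i\rangle<0$ for all the
monomials. This contradicts the hypothesis.
\end{proof}

\smallskip
\noindent{\bf Example A.} (A Minimal Resultant Locus which is not the barycenter of a
measure on $\bP^N_K$.)

Let $d=2j+1\ge3$, and first take $N=3$. Write vectors as $(a,b)\in K^2\oplus K^2$, and let
$F$ be a perturbation of
\[
F_0(a,b)\ =\ \big((a\cdot b)^j\,a,\ 0\big),\qquad a\cdot b=a_1b_1+a_2b_2 .
\]
Lemma~\ref{TorusLemma} applies, with the torus $(a_i,b_i)\mapsto(t_ia_i,t_i^{-1}b_i)$ and
the monomials $(a_ib_i)^ja_1$ of the first component. Let $T$ be a lattice between
$c^{-1}\cO^2$ and $c\,\cO^2$, with dual lattice $T^*$. Then $T\oplus T^*$ is near,
invariant, and of volume $1$. So its class belongs to $\MinResLoc(\varphi)$.

Now consider the near lattice
\[
\Lambda'\ =\ \{(a,b): a\in\cO^2,\ b\in c\,(a_2,-a_1)+\cO^2\},
\]
which also has volume $1$. It contains $((1,0),(1,-c))$, but not the image
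$((1,0),(0,0))$ of this vector under $F_0$. So its class does not belong to
$\MinResLoc(\varphi)$. On the other hand, each $(a,b)\in\Lambda'$ satisfies
$|a\cdot b|\le1$ and $\|b\|\le|c|$. It therefore lies in $T\oplus T^*$ for
$T=\cO a+c^{-1}\cO^2$.

Thus $\Lambda'$ is covered by lattices $\Lambda_P$ with $P\in\MinResLoc(\varphi)$. If $u$ is
any potential on $V$ for which $\hu$ is least at all these $P$, then $\hu$ is least at the
class of $\Lambda'$ as well. Hence $\MinResLoc(\varphi)$ is not a barycenter. For $N>3$,
adjoin coordinates as in Lemma~\ref{ProductLemma} and add the summand $\cO^{N-3}$ to each
lattice. This proves Theorem~C(A), and Theorem~C(B) for $s=1$. \hfill$\Box$

\medskip
\noindent{\bf Example B.} (Failure of the barycenter characterization for a given order
$s\ge2$.)

Put $d=s(s+1)$, $e=d/2-1\ge2$ and $p=d^2+2$. Let $q(v)=\sum_{l=1}^{p/2}v_{2l-1}v_{2l}$ for
$v\in K^p$. On $V=(K^p)^d\oplus M_d(K)\oplus K$, with vectors written $(z,Y,y)$ and
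$z=(z_1,\dots,z_d)$, let $F$ be a perturbation of
\[
F_0(z,Y,y)=\big(0,\ B(z),\ y^d+\det Y\big),\qquad B(z)_{ij}=q(z_i)\,q(z_j)^e .
\]
Here $N=d^3+d^2+2d\le(s+1)^6$.

The map $F_0$ commutes with the torus which multiplies $z_{i,2l-1}$, $z_{i,2l}$, $Y_{ij}$
and $y$ by $t_{il}$, $r_it_{il}^{-1}$, $r_ir_j^e$ and $1$ respectively, where
$\prod r_i=1$. These characters are distinct, because $e\ge2$ and $d\nmid e+1$. Write
${\bf 1}_z,{\bf 1}_Y,{\bf 1}_y$ for the indicator vectors of the three blocks of
coordinates. The monomial $z_{i,2l-1}z_{i,2l}(z_{j,2l-1}z_{j,2l})^e$ has coefficient $1$ in
$B_{ij}$. Averaging the vectors of Lemma~\ref{TorusLemma} over these monomials gives
$p^{-1}{\bf 1}_z-d^{-2}{\bf 1}_Y$. The monomials of $\det Y$ give
$d^{-1}{\bf 1}_Y-{\bf 1}_y$, and $y^d$ gives $(d-1){\bf 1}_y$. The vector $(1,\dots,1)$ is
a positive combination of these three, so $\zeta_G\in\MinResLoc(\varphi)$.

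Put $u=u_{F,s}$. The vector $(0,0,1)$ is fixed by $\tF_0$, so it is not null, and
Corollary~\ref{MinCor} gives $\hu(\zeta_G)\ge0$. We claim that $u\le0$ on $(\Lambda')^s$,
where
\[
\Lambda'\ =\ c\,(\cO^p)^d\ \oplus\ c^{-d}M_d(\cO)\ \oplus\ \cO .
\]
As $\vol(\Lambda')=|c|^{2d}>1$, this implies that $\hu<0$ at the class of $\Lambda'$. Hence
$\zeta_G$ is not in the barycenter of $\nu_{\varphi,s}$.

To prove the claim, take $s$ vectors in $\Lambda'$, and let $T$ be the $\cO$-span of their
$z$-components. Since $q$ is quadratic, the vectors $(q(z_i))_i$ with $z\in T$ lie in a
subspace $H\subset K^d$ of dimension $s(s+1)/2=d/2$. Let $M_H$ be the set of matrices in
$M_d(\cO)$ whose columns lie in $H$, and put
\[
\Lambda_z=T+c^{-2d}(\cO^p)^d,\qquad \Lambda_Y=c^dM_H+c^{-d}M_d(\cO).
\]
We have $B(T)\subseteq c^dM_H$, and changing $z\in T$ by an element of $c^{-2d}(\cO^p)^d$
changes $B(z)$ by a matrix of norm at most $|c|^{-d-1}$. So
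$B(\Lambda_z)\subseteq\Lambda_Y$. After an element of $\GL_d(\cO)$ has moved $H$ to a
coordinate subspace, a matrix in $\Lambda_Y$ has half of its rows bounded by $|c|^d$ and the
other half by $|c|^{-d}$. So $|\det|\le1$ on $\Lambda_Y$. Therefore
$\Lambda_z\oplus\Lambda_Y\oplus\cO$ is a near invariant lattice containing the given
vectors, and the claim follows from \eqref{CrucialPotential}.

For larger $N$, adjoin coordinates as in Lemma~\ref{ProductLemma} and argue in the same
way. This completes the proof of Theorem~C. \hfill$\Box$

\medskip
\noindent{\bf Example C.} (Averaged norms do not describe $\MinResLoc(\varphi)$ when
$N\ge2$.)

For any probability measure $\nu$ on $\bP^N_K$, consider the homothety-invariant function
\[
\beta(\Lambda)\ =\ \int\log\frac{\|x\|_\Lambda}{\|x\|}\,d\nu(x)+\frac{\log\vol(\Lambda)}{N+1}.
\]
For $N=1$, its minimum locus is again the barycenter. For any lattices $\Lambda,\Lambda'$,
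the norm of $\Lambda\cap\Lambda'$ is the maximum of their norms, the norm of
$\Lambda+\Lambda'$ is at most the minimum, and
$\vol(\Lambda\cap\Lambda')\vol(\Lambda+\Lambda')=\vol(\Lambda)\vol(\Lambda')$. So
\[
\beta(\Lambda\cap\Lambda')+\beta(\Lambda+\Lambda')\ \le\ \beta(\Lambda)+\beta(\Lambda'),
\]
and the set of lattices minimizing $\beta$ is closed under intersection.

Perturb $F_0=z_0z_1\cdot(z_0,z_1)$ on $K^2$, and adjoin $N-1\ge1$ coordinates as in
Lemma~\ref{ProductLemma}. By Lemmas~\ref{ProductLemma} and~\ref{TorusLemma}, the classes of
$\Lambda_0$ and $c\,\cO\oplus c^{-1}\cO\oplus\cO^{N-1}$ belong to $\MinResLoc(\varphi)$. The
class of their intersection does not, since that lattice is not homothetic to any
$\Lambda\oplus\cO^{N-1}$ of volume $1$. So $\MinResLoc(\varphi)$ is not the minimum locus of
$\beta$ for any $\nu$. \hfill$\Box$

\medskip
\noindent{\bf Example D.} (A weight which is not an integer.)

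Let $N=d=2$, and let $F$ be a perturbation of $(z_0^2,\,z_0z_2,\,z_1^2)$. The reduction at
$\zeta_G$ is $(z_1,z_2)\mapsto(z_2,z_1^2)$ in affine coordinates, with $\lambda_2=2$ and
$\lambda_1=\sqrt2$. By Theorem~\ref{RepellingThm}, $w_\varphi(\zeta_G)>0$.

The $C_i$ are invariant under diagonal matrices. So the exponent $\alpha$ of each monomial
of $C_i(\tF,\cdot)$ is a sum of $m$ vectors taken from $(1,0,0)$, $(1,-1,1)$ and
$(0,2,-1)$. Hence $2\alpha_1+3\alpha_2\le m$, and $(\alpha_1,\alpha_2)$ lies in a triangle
of area $m^2/12$. By Kouchnirenko's theorem \cite{Ko}, two polynomials supported in this
triangle have at most $m^2/6$ isolated common zeros in the torus, counted with
multiplicity. Thus $\deg_\Psi(\zeta_G)\le m^2/6$, and $0<w_\varphi(\zeta_G)\le1/6$.
\hfill$\Box$

\end{document}
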